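\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\nat{\mathbb N}
\newcommand\Baire{\mathbb B}
\newcommand\Cantor{2^{\nat}}
\newcommand\Open{\mathcal O}
\newcommand\diff{\setminus}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\cone[1]{\langle #1\rangle}

\title{Consonant metrizable spaces that are nowhere complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We build, in ZFC, a consonant metrizable space that is not
  completely metrizable.  This answers a question of Nogura and
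  Shakhmatov with no extra set-theoretic axiom.  The space has weight
  $\aleph_1$, and all its completely metrizable subspaces are nowhere
  dense.  Its consonance comes from an extension of the
  Dolecki-Greco-Lechicki theorem: one may remove any family of closed
  sets from a complete metric space and still have a consonant space,
  provided that each separable subset meets only countably many of
  them.  We also show, again in ZFC, that consonance is not determined
  by closed separable subspaces, that a Cantor set-selector need not
  be consonant, and that a metrizable Prohorov space need not be a
  Cantor set-selector.
\end{abstract}

\section{Motivation}
\label{sec:intro}

Does consonance characterize completeness among metrizable spaces?  A
space is consonant when the Scott topology on its lattice of open sets
is generated by its compact subsets.  The notion is due to Dolecki,
Greco and Lechicki \cite{DGL}, who proved that every \v{C}ech-complete
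space is consonant.  Nogura and Shakhmatov \cite{NS} asked in 1996
whether a metrizable consonant space has to be completely metrizable.

There are good reasons to expect so.  Bouziad \cite{Bouziad96} showed
that metrizable consonant spaces are hereditarily Baire and Prohorov,
and that the separable co-analytic ones are Polish.  The theorem of
\cite{DGL} has since been extended to $G_\delta$ subspaces of locally
compact sober spaces \cite[Proposition~12.1]{dBGJL}, and recently to
compactly Choquet-complete spaces \cite[Theorem~12.1]{CCC}, but the
metrizable members of those two classes are all completely metrizable.

On the other hand, there are counterexamples under additional axioms.
Bouziad \cite{Bouziad99} proved that the question is independent of
ZFC for analytic spaces.  Jordan's description of consonance by a game
\cite{Jordan} implies that the complement of an uncountable Rothberger
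subset of the Cantor set is a counterexample (see
\cite[Section~1]{HSZ}), and such sets exist under the continuum
hypothesis.  To our knowledge, no counterexample has been given in
ZFC.  We give one, in which completeness fails on every somewhere
dense subset.

\begin{theorem}
  \label{thm:main}
  There is a consonant, zero-dimensional metrizable space of weight
  $\aleph_1$ in which every completely metrizable subspace is nowhere
  dense.
\end{theorem}

The proof will come last, in Section~\ref{sec:ladder}.  The space is
\emph{separably Polish}, by which we mean that it is metrizable and
that all its closed separable subspaces are Polish.  One may suspect
that this alone explains its consonance, since compact metrizable
spaces are separable.  It does explain the Prohorov property.  It does
not explain consonance, nor even the property of being a Cantor
set-selector \cite{GNPV}, which Gutev \cite{Gutev} showed to follow
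from consonance.

\begin{theorem}
  \label{thm:strict}
  There are two zero-dimensional, separably Polish spaces $X_1$ and
  $X_2$ of weight $\aleph_1$ such that:
  \begin{enumerate}
  \item $X_1$ is a Prohorov space, but not a Cantor set-selector;
  \item $X_2$ is a Prohorov space and a Cantor set-selector, but is
    not consonant.
  \end{enumerate}
\end{theorem}

\begin{figure}
  \[
    \xymatrix@C=1.4em{
      \txt{completely\\metrizable} \ar[r]
      & \txt{sparsely\\complete} \ar[r] \ar[d]
      & \txt{consonant} \ar[r] \ar[d]
      & \txt{Cantor\\set-selector} \\
      & \txt{separably\\Polish} \ar[r]
      & \txt{Prohorov}
    }
  \]
  \caption{Some inclusions between classes of metrizable spaces}
  \label{fig:classes}
\end{figure}

The condition that does yield consonance is what we call \emph{sparse
  completeness}.  Figure~\ref{fig:classes} shows where it sits.

The closest earlier work that we know of is due to van Mill, Pelant
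and Pol \cite{vMPP}.  They showed that several selection theorems
characterize the completeness of their target space, and that this is
no longer so when the domains are suitably restricted.  The idea that
a non-separable space with complete separable pieces may pass such
restricted tests belongs to that line of work, and we do not claim it.
The use of ladder systems to build subsets of $\omega_1^\nat$ goes
back to Stone \cite{Stone}.

Here is the plan.  Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:def} introduces sparsely complete spaces.  We show
that they are Prohorov in Section~\ref{sec:prohorov}, and consonant in
Section~\ref{sec:consonance}.  The two spaces of
Theorem~\ref{thm:strict} are built from a Hausdorff gap
(Section~\ref{sec:gap}) and from an Aronszajn tree
(Section~\ref{sec:tree}), and the space of Theorem~\ref{thm:main} from
a ladder system (Section~\ref{sec:ladder}).
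Section~\ref{sec:conclusion} lists a few questions.

\section{Preliminaries}
\label{sec:prelim}

We work in ZFC throughout.  Our references are \cite{Engelking} for
topology and \cite{Jech} for set theory.  We recall that a subspace of
a completely metrizable space is completely metrizable if and only if
it is a $G_\delta$ subset.

Let $\Open X$ be the lattice of open subsets of a space $X$.  A family
$\mathcal U \subseteq \Open X$ is \emph{Scott-open} if and only if it
is upwards-closed, and every directed family of open sets whose union
is in $\mathcal U$ has a member in $\mathcal U$.  We write
$\blacksquare K$ for the family of open neighborhoods of a set $K$.
The space $X$ is \emph{consonant} if and only if, for every Scott-open
family $\mathcal U$ and every $U \in \mathcal U$, some compact set $K$
satisfies $U \in \blacksquare K \subseteq \mathcal U$.

\begin{fact}[{\cite[Theorem~4.1]{DGL}}]
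  \label{fact:DGL}
  Every completely metrizable space is consonant.
\end{fact}

An \emph{l.s.c.\ map} from a space $Z$ to a space $X$ assigns a
non-empty closed subset $\varphi (z)$ of $X$ to each $z \in Z$, in
such a way that $\{z \mid \varphi (z) \cap U \neq \emptyset\}$ is open
for every $U \in \Open X$.  A \emph{compact section} of $\varphi$ is a
compact subset of $X$ that meets every $\varphi (z)$.  A metrizable
space $X$ is a \emph{Cantor set-selector} if and only if every l.s.c.\
map from the Cantor set $\Cantor$ to $X$ has a compact section.  One
also finds definitions in terms of upper semicontinuous compact-valued
selections, or of continuous selections.  Theorem~\ref{thm:strict}
holds with any of them: we will obtain continuous selections for
$X_2$, and rule out compact sections for $X_1$.

The following is known \cite{Bouziad99,Gutev}.  We include the short
proof.

\begin{lemma}
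  \label{lemma:section}
  Every l.s.c.\ map $\varphi$ from a compact space $Z$ to a consonant
  space $X$ has a compact section.
\end{lemma}
\begin{proof}
  Let $\mathcal U$ be the family of open sets that meet every
  $\varphi (z)$.  It is upwards-closed and contains $X$.  If the union
  of a directed family ${(U_i)}_{i \in I}$ is in $\mathcal U$, then
  the sets $\{z \mid \varphi (z) \cap U_i \neq \emptyset\}$ form a
  directed open cover of $Z$, so one of them is $Z$.  Hence
  $\mathcal U$ is Scott-open, and
  $\blacksquare K \subseteq \mathcal U$ for some compact set $K$.  For
  each $z$, the open set $X \diff \varphi (z)$ is not in $\mathcal U$,
  so it does not contain $K$.
\end{proof}

For every set $D$, with the discrete topology, $D^\nat$ is
zero-dimensional and completely metrizable.  A base is given by the
sets $[s]$ of all sequences that extend a given finite sequence $s$.
We write $|s|$ for the length of $s$.  A subset of $D^\nat$ is
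separable if and only if it is included in $D_0^\nat$ for some
countable $D_0 \subseteq D$.  We let $\Baire \eqdef \omega_1^\nat$,
where $\omega_1$ is \emph{discrete}.  Hence the separable subsets of
$\Baire$ are those that are included in $\alpha^\nat$ for some
$\alpha < \omega_1$.

\section{Definition and basic properties}
\label{sec:def}

A $G_\delta$ subset is what remains after countably many closed sets
have been removed.  We will allow more of them, as long as no
separable subset sees more than countably many.

\begin{definition}
  \label{defn:sparse}
  A family $\mathcal C$ of subsets of a metrizable space $Y$ is
  \emph{sparse} if and only if every separable subset of $Y$ meets
  only countably many members of $\mathcal C$.

  A space is \emph{sparsely complete} if and only if it is
  homeomorphic to $Y \diff \bigcup \mathcal C$, where $Y$ is
  completely metrizable and $\mathcal C$ is a sparse family of closed
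  subsets of $Y$.
\end{definition}

\begin{proposition}
  \label{prop:easy}
  Every completely metrizable space is sparsely complete.  Every
  sparsely complete space is separably Polish.
\end{proposition}
\begin{proof}
  For the first part, take $\mathcal C$ empty.  For the second part,
  let $F$ be a closed separable subspace of
  $X \eqdef Y \diff \bigcup \mathcal C$.  Its closure $S$ in $Y$ is
  Polish, and $F = S \cap X$ is obtained from $S$ by removing
  countably many closed sets.
\end{proof}

Let $\mathbf K X$ be the space of non-empty compact subsets of $X$,
with the Vietoris topology.

\begin{proposition}
  \label{prop:closure}
  The class of sparsely complete spaces is closed under $G_\delta$
  subspaces, under countable products, and under
  $X \mapsto \mathbf K X$.
\end{proposition}
\begin{proof}
  Let $X \eqdef Y \diff \bigcup \mathcal C$ be as in
  Definition~\ref{defn:sparse}.  A $G_\delta$ subset of $X$ is of the
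  form $G \cap X$, where $G$ is $G_\delta$ in $Y$.  Then $G$ is
  completely metrizable, and the sets $C \cap G$, $C \in \mathcal C$,
  form a sparse family of closed subsets of $G$.

  Given countably many such spaces
  $X_i \eqdef Y_i \diff \bigcup \mathcal C_i$, we obtain $\prod_i X_i$
  from $\prod_i Y_i$ by removing the closed sets
  $\{y \mid y_i \in C\}$, for all $i$ and all $C \in \mathcal C_i$.
  They form a sparse family, because the projections of a separable
  set are separable.

  Finally, $\mathbf K Y$ is completely metrizable, and we obtain
  $\mathbf K X$ from it by removing the closed sets
  $\{K \mid K \cap C \neq \emptyset\}$, $C \in \mathcal C$.  If
  $\mathcal S \subseteq \mathbf K Y$ has a countable dense subset
  $\mathcal S_0$, then every member of $\mathcal S$ is included in the
  closure of $\bigcup \mathcal S_0$.  That closure is separable, so
  $\mathcal S$ meets only countably many of the removed sets.
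\end{proof}

\section{The Prohorov property}
\label{sec:prohorov}

Let $\mathbf P X$ be the space of Radon probability measures on a
metrizable space $X$, with the weak topology.  We say that $X$ is a
\emph{Prohorov space} if and only if, for every compact subset $M$ of
$\mathbf P X$ and every $\epsilon > 0$, there is a compact subset $K$
of $X$ such that $\mu (K) \geq 1-\epsilon$ for every $\mu \in M$.
Prohorov's theorem says that every Polish space is a Prohorov space
\cite[Section~8.6]{Bogachev}.  A routine argument carries this over to
separably Polish spaces.

\begin{proposition}
  \label{prop:prohorov}
  Every separably Polish space is a Prohorov space.
\end{proposition}
\begin{proof}
  Let $X$ be separably Polish, with a bounded metric $d$, and let $M$
  be a non-empty compact subset of $\mathbf P X$.  Since $\mathbf P X$
  is metrizable \cite[Theorem~8.3.2]{Bogachev}, $M$ has a countable
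  dense subset $M_0$.  Every Radon measure is concentrated on a
  $\sigma$-compact set, so there is a closed separable subset $S$ of
  $X$ such that $\mu (S)=1$ for every $\mu \in M_0$.  The equality
  $\mu (S)=1$ is equivalent to $\int d (x, S)\, d\mu = 0$, which is a
  closed condition on $\mu$.  Hence it holds for every $\mu \in M$.

  Restriction to $S$ is a continuous map from $M$ to $\mathbf P S$, by
  the Tietze extension theorem.  Its image is compact, and $S$ is
  Polish, so Prohorov's theorem provides the required compact sets
  inside $S$.
\end{proof}

\section{Consonance}
\label{sec:consonance}

In \cite{DGL} and in \cite[Proposition~12.1]{dBGJL}, the compact set
required by consonance is obtained from a descending sequence of
neighborhoods, the $n$th of which avoids the $n$th removed closed set.
We use the same construction.  Since we may have uncountably many
closed sets to avoid, we need to know in advance which of them will
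matter.  We first recall a standard lemma.

For a non-empty compact subset $K$ of a metric space $Y, d$, we let
$B (K, \epsilon) \eqdef \{y \mid d (y, K) < \epsilon\}$ and
$\overline B (K, \epsilon) \eqdef \{y \mid d (y, K) \leq \epsilon\}$.
Every open neighborhood of $K$ contains $\overline B (K, \epsilon)$
for all small enough $\epsilon > 0$.

\begin{lemma}
  \label{lemma:nested}
  In a complete metric space, let
  $N_n \eqdef \overline B (K_n, \epsilon_n)$, $n \in \nat$, be a
  descending sequence, where the sets $K_n$ are non-empty and compact
  and the numbers $\epsilon_n > 0$ tend to $0$.  Then
  $Q \eqdef \bigcap_{n \in \nat} N_n$ is compact, and every open
  neighborhood of $Q$ contains some $N_n$.
\end{lemma}
\begin{proof}
  Consider any sequence of points $y_n \in N_n$.  For each $m$, all
  but finitely many of them are in $N_m$, which is covered by finitely
  many balls of radius $3\epsilon_m$.  Hence the sequence is totally
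  bounded, and has a convergent subsequence.  The limit is in each
  closed set $N_m$, hence in $Q$.

  Applying this to sequences in $Q$ shows that $Q$ is compact.  If an
  open neighborhood $V$ of $Q$ contained no $N_n$, then points
  $y_n \in N_n \diff V$ would give us a point of $Q \diff V$.
\end{proof}

\begin{theorem}
  \label{thm:consonant}
  Every sparsely complete space is consonant.
\end{theorem}
\begin{proof}
  Let $X \eqdef Y \diff \bigcup \mathcal C$, where $Y, d$ is a
  complete metric space and $\mathcal C$ is a sparse family of closed
  sets.  We may assume that $\emptyset \in \mathcal C$.  We fix a
  Scott-open family $\mathcal U \subseteq \Open X$ and
  $U \in \mathcal U$.  If $\emptyset \in \mathcal U$, then the empty
  compact set fits, so we assume that $\emptyset \notin \mathcal U$.

  The family
  $\mathcal V \eqdef \{V \in \Open Y \mid V \cap X \in \mathcal U\}$
  is Scott-open in $\Open Y$.  Let $\mathcal K$ be the family of
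  compact subsets of $Y$ all of whose open neighborhoods are in
  $\mathcal V$.  Its members are non-empty.  By Fact~\ref{fact:DGL},
  every member of $\mathcal V$ contains a member of $\mathcal K$.  In
  particular, writing $U$ as $\widehat U \cap X$ with $\widehat U$
  open in $Y$, there is a $K_0 \in \mathcal K$ included in
  $\widehat U$.

  For all $K \in \mathcal K$, $\epsilon > 0$ and $C \in \mathcal C$,
  the set $B (K, \epsilon)$ is in $\mathcal V$.  The open set
  $B (K, \epsilon) \diff C$ has the same intersection with $X$, so it
  is in $\mathcal V$ as well.  We choose a member $f (K, \epsilon, C)$
  of $\mathcal K$ included in it.

  Let $\mathcal K_*$ be the smallest subfamily of $\mathcal K$ that
  contains $K_0$, and that contains $f (K, \epsilon, C)$ whenever
  $K \in \mathcal K_*$, $\epsilon > 0$ is rational, and
  $C \in \mathcal C$ \emph{meets} $K$.  Each compact set is separable,
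  hence meets only countably many members of $\mathcal C$.  Therefore
  $\mathcal K_*$ is countable.  Nonetheless, it has the following
  property with respect to all the members of $\mathcal C$:
  \begin{quote}
    $(*)$ for every $K \in \mathcal K_*$, every rational
    $\epsilon > 0$ and every $C \in \mathcal C$, some member of
    $\mathcal K_*$ is included in $B (K, \epsilon) \diff C$.
  \end{quote}
  Indeed, we take $f (K, \epsilon, C)$ if $C$ meets $K$, and $K$
  itself otherwise.

  The closure $S$ of $\bigcup \mathcal K_*$ in $Y$ is separable.
  Using sparseness a second time, there is a sequence
  ${(C_n)}_{n \in \nat}$ in $\mathcal C$ in which every member of
  $\mathcal C$ that meets $S$ occurs.

  We now build sets $K_n \in \mathcal K_*$ and rationals
  $\epsilon_n \in (0, 1/2^n]$ by induction, and we write $N_n$ for
  $\overline B (K_n, \epsilon_n)$.  We already have $K_0$, and we pick
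  $\epsilon_0$ so that $N_0 \subseteq \widehat U$.  Given $K_n$ and
  $\epsilon_n$, property $(*)$ gives us $K_{n+1} \in \mathcal K_*$
  included in the open set $B (K_n, \epsilon_n) \diff C_n$.  We pick
  $\epsilon_{n+1}$ so small that
  \[
    N_{n+1} \subseteq B (K_n, \epsilon_n) \diff C_n.
  \]

  By Lemma~\ref{lemma:nested}, $Q \eqdef \bigcap_{n \in \nat} N_n$ is
  compact.  Each of its points is at distance at most $\epsilon_n$
  from $S$ for every $n$, so $Q \subseteq S$.  Moreover, $Q$ meets no
  $C_n$.  It follows that $Q$ meets no member of $\mathcal C$, namely
  that $Q \subseteq X$.  Since $Q \subseteq N_0 \subseteq \widehat U$,
  we have $Q \subseteq U$.

  Finally, every open neighborhood of $Q$ in $X$ is of the form
  $V \cap X$, where $V$ is an open neighborhood of $Q$ in $Y$.  By
  Lemma~\ref{lemma:nested}, $V$ contains some $N_n$, hence $K_n$.
  Since $K_n \in \mathcal K$, $V$ is in $\mathcal V$, and therefore
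  $V \cap X$ is in $\mathcal U$.
\end{proof}

Combining this with Proposition~\ref{prop:closure}, we obtain:

\begin{corollary}
  \label{corl:consonant}
  If $X$ is sparsely complete, then $X^\nat$, $\mathbf K X$, and all
  their $G_\delta$ subspaces are consonant. \qed
\end{corollary}

\section{Hausdorff gaps}
\label{sec:gap}

We now show that one cannot replace ``sparsely complete'' by
``separably Polish'' in Theorem~\ref{thm:consonant}.

We equate $\Cantor$ with the powerset of $\nat$, and we write
$a \subseteq^* b$ when $a \diff b$ is finite.  Hausdorff
\cite{Hausdorff} showed that there are subsets $a_\alpha$, $b_\alpha$
of $\nat$, $\alpha < \omega_1$, such that
$a_\alpha \subseteq^* a_\beta \subseteq^* b_\beta \subseteq^*
b_\alpha$ whenever $\alpha \leq \beta$, and such that no set $c$
satisfies $a_\alpha \subseteq^* c \subseteq^* b_\alpha$ for every
$\alpha$.  Hence the sets
\[
  F_\alpha \eqdef \{c \in \Cantor \mid a_\alpha \subseteq^* c
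  \subseteq^* b_\alpha\}, \qquad \alpha < \omega_1,
\]
form a descending chain of non-empty $F_\sigma$ sets with empty
intersection.  We define:
\[
  X_1 \eqdef (\Cantor \times \Baire) \diff
  \bigcup_{\alpha < \omega_1} (F_\alpha \times \alpha^\nat).
\]

\begin{proposition}
  \label{prop:gap}
  The space $X_1$ is separably Polish, and is not a Cantor
  set-selector.  In particular, it is not consonant.
\end{proposition}
\begin{proof}
  For $\beta \geq \alpha$, the intersection of
  $F_\beta \times \beta^\nat$ with $\Cantor \times \alpha^\nat$ is
  included in $F_\alpha \times \alpha^\nat$.  Hence
  $X_1 \cap (\Cantor \times \alpha^\nat)$ is obtained from the Polish
  space $\Cantor \times \alpha^\nat$ by removing the countably many
  $F_\sigma$ sets $F_\beta \times \beta^\nat$, $\beta \leq \alpha$.
  It is therefore Polish.  Every closed separable subspace of $X_1$ is
  a closed subspace of one of those spaces.

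  For each $c \in \Cantor$, let
  $\varphi (c) \eqdef X_1 \cap (\{c\} \times \Baire)$.  This is closed
  in $X_1$.  Pick $\alpha$ such that $c \notin F_\alpha$, and let
  $y \in \Baire$ have an entry at least equal to $\alpha$.  If
  $y \in \beta^\nat$, then $\beta > \alpha$, so $c \notin F_\beta$.
  Therefore $(c, y)$ is in $X_1$.  Those points $y$ are dense in
  $\Baire$, so $\varphi (c)$ is non-empty, and it meets a basic open
  set $N \times [s]$ if and only if $c \in N$.  This shows that
  $\varphi$ is an l.s.c.\ map.

  Every compact subset $K$ of $X_1$ is included in
  $\Cantor \times \alpha^\nat$ for some $\alpha < \omega_1$.  For
  $c \in F_\alpha$, the set $\{c\} \times \alpha^\nat$ is disjoint
  from $X_1$, so $K$ does not meet $\varphi (c)$.  Hence $\varphi$ has
  no compact section.  The last claim follows from
  Lemma~\ref{lemma:section}.
\end{proof}

\section{Aronszajn trees}
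\label{sec:tree}

The Cantor set detects the failure of consonance in $X_1$.  In our
next example, we will need a non-metrizable compact space for that.

Let $T$ be an Aronszajn tree, namely a tree of height $\omega_1$ whose
levels are countable and which has no uncountable chain
\cite[Chapter~9]{Jech}.  We write $T_{<\alpha}$ for the set of nodes
of height less than $\alpha$, and $\dc t$ for the set of nodes below
or equal to $t$.  A \emph{path} is a downwards-closed chain in $T$,
possibly empty.  The paths form a closed subspace $P$ of $\{0, 1\}^T$,
so $P$ is compact Hausdorff.  This is a classical construction; see
\cite{Todorcevic} for background.

Let $\cone t \eqdef \{p \in P \mid t \in p\}$.  The Boolean algebra
$\mathcal A$ generated by those sets is a base of clopen subsets of
$P$.  For $\alpha < \omega_1$, let $\mathcal A_\alpha$ be the
countable subalgebra generated by the sets $\cone t$,
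$t \in T_{<\alpha}$.  Whether a path $p$ belongs to a given member of
$\mathcal A_\alpha$ only depends on $p \cap T_{<\alpha}$.

\begin{lemma}
  \label{lemma:P}
  Every one-element subset of $P$ is the intersection of countably
  many members of $\mathcal A$.  The space $P$ is not metrizable.
\end{lemma}
\begin{proof}
  Every path $p$ is countable, hence is included in some
  $T_{<\alpha}$, $\alpha < \omega_1$.  A path whose intersection with
  $T_{<\alpha+1}$ is $p$ has no node of height $\alpha$, and is
  therefore equal to $p$.  Hence $\{p\}$ is the intersection of the
  members of $\mathcal A_{\alpha+1}$ that contain $p$.

  The sets $\cone t$ are pairwise distinct, since $\dc t$ is the
  smallest path in $\cone t$.  There are uncountably many of them,
  while a compact metrizable space has only countably many clopen
  subsets.
\end{proof}

We apply Ponomarev's construction \cite{Ponomarev}, which presents a
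first-countable space as an open image of a metrizable space.  Let $Y$
be the space of descending sequences of non-empty members of
$\mathcal A$.  This is a closed subspace of $\mathcal A^\nat$, where
$\mathcal A$ is discrete.  For $y \in Y$, the set
$I (y) \eqdef \bigcap_{n \in \nat} y (n)$ is non-empty.  We define:
\[
  X_2 \eqdef \{y \in Y \mid I (y) \text{ has exactly one element}\},
\]
and we write $\pi (y)$ for that element.  By compactness, the sets
$y (n)$ then form a base of neighborhoods of $\pi (y)$.

A \emph{stem} is a finite descending sequence $s$ of non-empty members
of $\mathcal A$.  We write $A_s$ for its last entry, or for $P$ if $s$
is empty.  By Lemma~\ref{lemma:P}, $\pi$ maps $[s] \cap X_2$ onto
$A_s$.  It follows that $\pi \colon X_2 \to P$ is continuous, open and
surjective.

We say that a node $t$ \emph{splits} a subset $A$ of $P$ if and only
if $A$ meets both $\cone t$ and its complement.  Let $D_t$ be the
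closed set of all $y \in Y$ such that $t$ splits every $y (n)$.  By
compactness, $y \in D_t$ if and only if $t$ splits $I (y)$.  Hence
$X_2 = Y \diff \bigcup_{t \in T} D_t$.  We also let
$Y_\alpha \eqdef Y \cap \mathcal A_\alpha^\nat$, which is a Polish
space.

\begin{lemma}
  \label{lemma:trace}
  For every $\alpha < \omega_1$,
  $X_2 \cap Y_\alpha = Y_\alpha \diff \bigcup_{t \in T_{<\alpha+1}}
  D_t$.
\end{lemma}
\begin{proof}
  Let $y \in Y_\alpha \cap D_t$, where $t$ has height larger than
  $\alpha$, and let $u$ be the node of height $\alpha$ below $t$.  It
  is enough to show that $y \in D_u$.  Some path $p \in I (y)$
  contains $t$.  The paths $\dc u$ and $\dc u \diff \{u\}$ have the
  same intersection with $T_{<\alpha}$ as $p$.  Since every $y (n)$ is
  in $\mathcal A_\alpha$, both are in $I (y)$.  Hence $u$ splits
  $I (y)$.
\end{proof}

\begin{proposition}
  \label{prop:tree:no}
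  The space $X_2$ is separably Polish, and is not consonant.
\end{proposition}
\begin{proof}
  Every closed separable subspace of $X_2$ is a closed subspace of
  some $X_2 \cap Y_\alpha$, which is Polish by
  Lemma~\ref{lemma:trace}.

  Since $\pi$ is a continuous open surjection,
  $p \mapsto \pi^{-1} (\{p\})$ is an l.s.c.\ map from $P$ to $X_2$.
  If $X_2$ were consonant, then Lemma~\ref{lemma:section} would give
  us a compact subset $K$ of $X_2$ that $\pi$ maps onto $P$.  A
  Hausdorff continuous image of a compact metrizable space is
  metrizable, and this contradicts Lemma~\ref{lemma:P}.
\end{proof}

For the rest of this section, we fix an l.s.c.\ map $\varphi$ from
$\Cantor$ to $X_2$.  For each stem $s$, let $O_s$ be the open set of
all $c \in \Cantor$ such that $\varphi (c)$ meets $[s]$.

\begin{lemma}
  \label{lemma:bound}
  For every stem $s$, there is an ordinal $\beta (s) < \omega_1$ with
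  the following property: for every $c \in O_s$ and every node $v$ of
  height $\beta (s)$, there is a point $y \in \varphi (c) \cap [s]$
  such that $v \notin \pi (y)$.
\end{lemma}
\begin{proof}
  Assume the contrary.  For every $\xi < \omega_1$, there are a point
  $c_\xi \in O_s$ and a node $v_\xi$ of height $\xi$ such that
  $v_\xi \in \pi (y)$ for every $y \in \varphi (c_\xi) \cap [s]$.  The
  open subset $[s] \cap \pi^{-1} (\cone {v_\xi})$ of $X_2$ meets
  $\varphi (c_\xi)$.  Hence it meets $\varphi (c)$ for every $c$ in
  some clopen neighborhood $N_\xi$ of $c_\xi$.

  The Cantor set has only countably many clopen subsets, so $N_\xi$ is
  the same for all $\xi$ in some uncountable set $E$.  Let
  $\xi, \eta \in E$.  Since $c_\eta \in N_\xi$, there is a point
  $y \in \varphi (c_\eta) \cap [s]$ such that $v_\xi \in \pi (y)$.  By
  the choice of $c_\eta$ and $v_\eta$, we also have
  $v_\eta \in \pi (y)$.  Hence $v_\xi$ and $v_\eta$ are comparable.
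  This makes $\{v_\xi \mid \xi \in E\}$ an uncountable chain, which is
  impossible.
\end{proof}

\begin{proposition}
  \label{prop:tree:yes}
  There is a continuous map $g \colon \Cantor \to X_2$ such that
  $g (c) \in \varphi (c)$ for every $c$.  Hence $X_2$ is a Cantor
  set-selector.
\end{proposition}
\begin{proof}
  An \emph{$\alpha$-stem} is a stem whose entries are in
  $\mathcal A_\alpha$.  We choose a countable limit ordinal $\alpha$
  such that, for every $\alpha$-stem $s$:
  \begin{itemize}
  \item[$(a)$] $\beta (s) < \alpha$;
  \item[$(b)$] for every clopen subset $N$ of $\Cantor$ and every
    $A \in \mathcal A_\alpha$, if some stem $s'$ properly extends $s$
    and satisfies $N \subseteq O_{s'}$ and $A_{s'} \subseteq A$, then
    some $\alpha$-stem does.
  \end{itemize}
  To find it, we build a strictly increasing sequence of countable
  ordinals $\alpha_i$, where $\alpha_{i+1}$ is large enough for the
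  countably many instances of $(a)$ and $(b)$ in which $s$ is an
  $\alpha_i$-stem and $A \in \mathcal A_{\alpha_i}$.  Its supremum
  $\alpha$ fits, because
  $\mathcal A_\alpha = \bigcup_i \mathcal A_{\alpha_i}$.

  We claim that: $(\dagger)$ for every $\alpha$-stem $s$, every
  $c \in O_s$ and every $t \in T_{<\alpha+1}$, there is an
  $\alpha$-stem $s'$ that properly extends $s$, such that
  $c \in O_{s'}$ and $t$ does not split $A_{s'}$.

  We first find a point $y \in \varphi (c) \cap [s]$ and a set
  $A \in \mathcal A_\alpha$ that contains $\pi (y)$ and is not split
  by $t$.  If $t \in T_{<\alpha}$, then we take any $y$ in
  $\varphi (c) \cap [s]$, and we let $A$ be $\cone t$ or its
  complement, whichever contains $\pi (y)$.  If $t$ has height
  $\alpha$, then by $(a)$ there is a node $v \in T_{<\alpha}$ of
  height $\beta (s)$ below $t$.  We take $y$ from
  Lemma~\ref{lemma:bound} and $A \eqdef P \diff \cone v$, which is
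  disjoint from $\cone t$.

  A long enough initial segment $s''$ of $y$ properly extends $s$ and
  satisfies $A_{s''} \subseteq A$.  The open set $O_{s''}$ contains
  $c$, hence some clopen neighborhood $N$ of $c$.  Now $(b)$ gives us
  the required $\alpha$-stem $s'$, and $(\dagger)$ is proved.

  Let ${(t_n)}_{n \in \nat}$ enumerate $T_{<\alpha+1}$.  We build
  locally constant maps $\sigma_n$ from $\Cantor$ to $\alpha$-stems
  such that, for all $n$ and $c$, $c$ is in $O_{\sigma_n (c)}$,
  $\sigma_{n+1} (c)$ properly extends $\sigma_n (c)$, and $t_n$ does
  not split $A_{\sigma_{n+1} (c)}$.  We let $\sigma_0 (c)$ be the
  empty stem.  Given $\sigma_n$, we apply $(\dagger)$ to
  $\sigma_n (c)$, $c$ and $t_n$, and we obtain a stem $s'_c$ for each
  $c$.  The open sets
  $\{c' \in O_{s'_c} \mid \sigma_n (c') = \sigma_n (c)\}$ cover
  $\Cantor$.  We refine that cover by a finite clopen partition.  On
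  each piece, we let $\sigma_{n+1}$ be constant equal to $s'_c$, for
  some $c$ whose open set contains that piece.

  Let $g (c) \in Y_\alpha$ be the sequence that extends all the stems
  $\sigma_n (c)$.  Since $|\sigma_n (c)| \geq n$ and $\sigma_n$ is
  locally constant, $g$ is continuous.  By construction, $g (c)$ is in
  no $D_{t_n}$, so it is in $X_2$ by Lemma~\ref{lemma:trace}.  The
  sets $[\sigma_n (c)]$ form a base of neighborhoods of $g (c)$, and
  all of them meet $\varphi (c)$.  Since $\varphi (c)$ is closed in
  $X_2$, it contains $g (c)$.  The image of $g$ is then a compact
  section of $\varphi$.
\end{proof}

The spaces $X_1$ and $X_2$ are zero-dimensional, of weight at most
$\aleph_1$.  If either were separable, it would be Polish, hence
consonant.  Theorem~\ref{thm:strict} now follows from
Propositions~\ref{prop:prohorov}, \ref{prop:gap}, \ref{prop:tree:no}
and~\ref{prop:tree:yes}.

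\section{The failure of completeness}
\label{sec:ladder}

For each countable limit ordinal $\delta$, we fix a \emph{ladder}
$\ell_\delta$, namely a strictly increasing sequence of ordinals with
supremum $\delta$.  Stone \cite{Stone} observed that the set of those
ladders is not Borel in $\Baire$, although its separable subsets are
countable.  By Theorem~\ref{thm:consonant}, its complement is already
a consonant space that is not completely metrizable.  However, the
strictly increasing sequences form a closed nowhere dense subset of
$\Baire$, so that complement has a dense open, completely metrizable
subspace.

We will remove much more: all the sequences that climb to $\delta$ at
least as fast as $\ell_\delta$.  For $\delta$ a countable limit
ordinal and $k \in \nat$, let:
\[
  C_{\delta k} \eqdef \{y \in \delta^\nat \mid
  \max_{i \leq n} y (i) \geq \ell_\delta (n)
  \text{ for every } n \geq k\},
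  \qquad
  X_0 \eqdef \Baire \diff \bigcup_{\delta, k} C_{\delta k}.
\]

\begin{lemma}
  \label{lemma:X0}
  The space $X_0$ is sparsely complete, and is dense in $\Baire$.
\end{lemma}
\begin{proof}
  Each $C_{\delta k}$ is closed, being defined by conditions that
  involve finitely many coordinates each.  The entries of any
  $y \in C_{\delta k}$ have supremum $\delta$, and that supremum is
  not attained.  Hence $\alpha^\nat$ can only meet $C_{\delta k}$ if
  $\delta \leq \alpha$, so the family is sparse.  It also follows that
  $X_0$ contains all the eventually constant sequences, and those are
  dense.
\end{proof}

The next proof builds a point whose entries climb to a closure
ordinal, a method that is familiar from the study of Baire category in
$\Baire$ \cite{FK}.  The additional difficulty is that the point must
climb fast enough.  We deal with it by settling the \emph{length} of
each move before we choose the ordinals of the previous move.

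\begin{proposition}
  \label{prop:meets}
  Let $G$ be a non-empty $G_\delta$ subset of $\Baire$ in which no
  non-empty relatively open subset is separable.  Then $G$ meets some
  $C_{\delta k}$.
\end{proposition}
\begin{proof}
  We write $G$ as the intersection of a descending sequence
  ${(W_n)}_{n \in \nat}$ of open sets.  A finite sequence $s$ of
  countable ordinals is \emph{live} if and only if $[s]$ meets $G$.  A
  set of finite sequences is \emph{unbounded} if and only if the
  entries of its members are unbounded in $\omega_1$.  If a countable
  union of such sets is unbounded, then one of them is.

  For $s$ live and $n > |s|$, let $E_n (s)$ be the set of live
  sequences $t$ of length $n$ that extend $s$ and satisfy
  $[t] \subseteq W_{|s|}$.  We claim that $\bigcup_n E_n (s)$ is
  unbounded.  Given $\alpha < \omega_1$, the set $G \cap [s]$ is not
  separable, so it contains a point $y$ with an entry at least equal
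  to $\alpha$.  Since $y \in W_{|s|}$, every long enough initial
  segment of $y$ is in $\bigcup_n E_n (s)$ and contains that entry.

  Hence we can choose a number $n (s) > |s|$ such that
  $E_{n (s)} (s)$ is unbounded, for each live $s$.  Having done so for
  all live sequences, we choose a second number $m (s)$ such that
  \[
    E' (s) \eqdef \{t \in E_{n (s)} (s) \mid n (t) = m (s)\}
  \]
  is still unbounded.  For every $\alpha < \omega_1$, we pick a
  sequence $t (s, \alpha) \in E' (s)$ with an entry at least equal to
  $\alpha$.  The point is that neither $n (s)$ nor $m (s)$ depends on
  $\alpha$.

  Let $\delta_0 \eqdef \omega$.  Given $\delta_i$, let
  $\delta_{i+1} > \delta_i$ be a countable ordinal larger than all the
  entries of the sequences $t (s, \alpha)$, where $\alpha < \delta_i$
  and $s$ is live with entries less than $\delta_i$.  Then
  $\delta \eqdef \sup_i \delta_i$ is a countable limit ordinal.  If
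  $\alpha < \delta$ and $s$ is live with entries less than $\delta$,
  then the entries of $t (s, \alpha)$ are less than $\delta$, too.

  We let $s_0$ be the empty sequence, which is live, and:
  \[
    s_{j+1} \eqdef t \bigl(s_j, \ell_\delta (m (s_j))\bigr).
  \]
  Each $s_{j+1}$ is live, properly extends $s_j$, and has entries less
  than $\delta$.  Let $y \in \delta^\nat$ extend all the sequences
  $s_j$.  For every $j$, we have
  $y \in [s_{j+1}] \subseteq W_{|s_j|}$, so $y$ is in $G$.

  It remains to check that $y \in C_{\delta k}$, where
  $k \eqdef |s_1|$.  Given $n \geq k$, there is a $j \in \nat$ such
  that $|s_{j+1}| \leq n < |s_{j+2}|$.  Since
  $s_{j+2} \in E' (s_{j+1})$ and $s_{j+1} \in E' (s_j)$, we have
  $|s_{j+2}| = n (s_{j+1}) = m (s_j)$.  Moreover, $s_{j+1}$ has an
  entry at least equal to $\ell_\delta (m (s_j))$, at a position less
  than $n$.  Therefore
  $\max_{i \leq n} y (i) \geq \ell_\delta (m (s_j)) \geq \ell_\delta
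  (n)$.
\end{proof}

\medskip
\noindent\textbf{Theorem~\ref{thm:main} (recap).}  \emph{There is a
  consonant, zero-dimensional metrizable space of weight $\aleph_1$ in
  which every completely metrizable subspace is nowhere dense.}

\begin{proof}
  We take $X_0$.  By Lemma~\ref{lemma:X0} and
  Theorem~\ref{thm:consonant}, it is consonant.  As a dense subspace
  of $\Baire$, it is zero-dimensional, metrizable, and of weight
  $\aleph_1$.

  Assume that some completely metrizable subspace $H$ of $X_0$ is not
  nowhere dense.  Its closure contains $[s] \cap X_0$ for some finite
  sequence $s$.  Since $X_0$ is dense in $\Baire$, the set
  $G \eqdef H \cap [s]$ is dense in $[s]$.  It is completely
  metrizable, hence $G_\delta$ in $\Baire$.  Each non-empty relatively
  open subset of $G$ is dense in some non-empty open subset of
  $\Baire$, and is therefore not separable.  By
  Proposition~\ref{prop:meets}, $G$ meets some $C_{\delta k}$.  That
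  contradicts $G \subseteq X_0$.
\end{proof}

\begin{remark}
  \label{rem:more}
  Proposition~\ref{prop:meets} also shows that $X_0$ contains no
  homeomorphic copy of $\Baire$, not even a nowhere dense one.  Still,
  all its closed separable subspaces are Polish, and $X_0^\nat$ and
  $\mathbf K X_0$ are consonant by Corollary~\ref{corl:consonant}.
\end{remark}

\begin{remark}
  \label{rem:game}
  If the player who aims for a non-empty intersection has a winning
  strategy in the Banach-Mazur game on a metrizable space, then that
  space has a dense completely metrizable subspace \cite{White}.
  Hence that player has no winning strategy on $X_0$.  In other words,
  consonance does not imply weak $\alpha$-favorability for metrizable
  spaces, in any model of ZFC.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Complete metrizability, consonance, the Cantor set-selector property
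and the Prohorov property are pairwise distinct in ZFC.  They already
differ on zero-dimensional metrizable spaces of weight $\aleph_1$
whose closed separable subspaces are all Polish.  Our examples are
non-separable in an essential way, since a separable, sparsely
complete space is Polish, and we make no claim about the restriction
of the Nogura-Shakhmatov question to separable spaces.

We end with three questions.  $(i)$ Is every consonant, separably
Polish space sparsely complete?  $(ii)$ Does
Theorem~\ref{thm:consonant} still hold if we only require each
\emph{compact} subset of $Y$ to meet countably many members of
$\mathcal C$?  This is enough for the first use of sparseness in the
proof, but not for the second one.  $(iii)$ Is it consistent that a
metrizable space is consonant as soon as all its closed subspaces of
weight at most $\aleph_1$ are?

\begin{thebibliography}{99}

\bibitem{Bogachev}
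V.~I. Bogachev.
\newblock \emph{Measure Theory}, volume~II.
\newblock Springer, 2007.

\bibitem{Bouziad96}
A.~Bouziad.
\newblock Borel measures in consonant spaces.
\newblock \emph{Topology Appl.} 70 (1996), 125--132.

\bibitem{Bouziad99}
A.~Bouziad.
\newblock Consonance and topological completeness in analytic spaces.
\newblock \emph{Proc. Amer. Math. Soc.} 127 (1999), 3733--3737.

\bibitem{dBGJL}
M.~de~Brecht, J.~Goubault-Larrecq, X.~Jia and Z.~Lyu.
\newblock Domain-complete and LCS-complete spaces.
\newblock \emph{Electron. Notes Theor. Comput. Sci.} 345 (2019), 3--35.

\bibitem{DGL}
S.~Dolecki, G.~H. Greco and A.~Lechicki.
\newblock When do the upper Kuratowski topology (homeomorphically,
Scott topology) and the co-compact topology coincide?
\newblock \emph{Trans. Amer. Math. Soc.} 347 (1995), 2869--2884.

\bibitem{Engelking}
R.~Engelking.
\newblock \emph{General Topology}, second edition.
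\newblock Heldermann, 1989.

\bibitem{FK}
W.~G. Fleissner and K.~Kunen.
\newblock Barely Baire spaces.
\newblock \emph{Fund. Math.} 101 (1978), 229--240.

\bibitem{Gutev}
V.~Gutev.
\newblock Consonance and Cantor set-selectors.
\newblock \emph{Cent. Eur. J. Math.} 11 (2013), 341--348.

\bibitem{GNPV}
V.~Gutev, S.~Nedev, J.~Pelant and V.~Valov.
\newblock Cantor set selectors.
\newblock \emph{Topology Appl.} 44 (1992), 163--166.

\bibitem{HSZ}
V.~Haberl, P.~Szewczak and L.~Zdomskyy.
\newblock Menger and consonant sets in the Sacks model.
\newblock arXiv:2406.05457, 2024.

\bibitem{Hausdorff}
F.~Hausdorff.
\newblock Summen von $\aleph_1$ Mengen.
\newblock \emph{Fund. Math.} 26 (1936), 241--255.

\bibitem{Jech}
T.~Jech.
\newblock \emph{Set Theory}, third edition.
\newblock Springer, 2003.

\bibitem{Jordan}
F.~Jordan.
\newblock Consonant spaces and topological games.
\newblock \emph{Topology Appl.} 274 (2020), 107121.

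\bibitem{vMPP}
J.~van Mill, J.~Pelant and R.~Pol.
\newblock Selections that characterize topological completeness.
\newblock \emph{Fund. Math.} 149 (1996), 127--141.

\bibitem{NS}
T.~Nogura and D.~Shakhmatov.
\newblock When does the Fell topology on a hyperspace of closed sets
coincide with the meet of the upper Kuratowski and the lower Vietoris
topologies?
\newblock \emph{Topology Appl.} 70 (1996), 213--243.

\bibitem{CCC}
\emph{On compactly Choquet-complete spaces}.
\newblock Preprint, arXiv:2612.22856, 2026.

\bibitem{Ponomarev}
V.~I. Ponomarev.
\newblock Axioms of countability and continuous mappings.
\newblock \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom.
Phys.} 8 (1960), 127--134.

\bibitem{Stone}
A.~H. Stone.
\newblock On $\sigma$-discreteness and Borel isomorphism.
\newblock \emph{Amer. J. Math.} 85 (1963), 655--666.

\bibitem{Todorcevic}
S.~Todor\v{c}evi\'c.
\newblock Trees and linearly ordered sets.
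\newblock In \emph{Handbook of Set-Theoretic Topology}, North-Holland,
1984, 235--293.

\bibitem{White}
H.~E. White, Jr.
\newblock Topological spaces that are $\alpha$-favorable for a player
with perfect information.
\newblock \emph{Proc. Amer. Math. Soc.} 50 (1975), 477--482.

\end{thebibliography}

\end{document}
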